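\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Embeddings with prescribed Thom-Boardman tangencies]{A homotopy principle for embeddings with prescribed Thom-Boardman tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a manifold with a foliation of codimension $p$, and let $N$ be a manifold of dimension $n$, where $p\leq n<\dim W$. We study embeddings $N\to W$ whose tangencies with the foliation belong to a given open contact-invariant class $\Omega$. If $p\geq2$ and $\Omega$ contains the folds, every formal solution is homotopic to a genuine one, which is reached by a $C^0$-small isotopy. Ando's homotopy principle for maps is the case of large codimension. If $\Omega$ also contains the cusps, the full parametric homotopy principle holds. Both results hold in every positive codimension, and for Thom-Boardman classes both are sharp.
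\end{abstract}
\maketitle

\section*{Introduction}

Let $N$ and $W$ be smooth manifolds without boundary of dimensions $n<m$, and let $\F$ be a smooth foliation of $W$ of codimension $p$, where $1\leq p\leq n$. The basic example is $W=P\times\R^{m-p}$, foliated by the fibers over a $p$-manifold $P$. An embedding $N\to W$ then projects to a map $N\to P$, and we ask which singularities of this map can be removed by an isotopy.

Let $\Omega\subset J^k(n,p)$, $k\geq3$, be an open set invariant under the contact group $\mathcal K$. An example is the union $\Omega^I$ of the Boardman manifolds $\Sigma^J$ with $J\leq I$ lexicographically. Thus $\Omega^{n-p+1,0}$ consists of the regular jets and the folds, and $\Omega^{n-p+1,1,0}$ contains the cusps as well. Let $G^k\to W$ be the bundle of $k$-jets of $n$-dimensional submanifolds, and write $\bar{\mathbf z}\in G^1$ for the tangent plane of $\mathbf z\in G^k$. Let $\Omega(\F)\subset G^k$ consist of the jets on which a local submersion defining $\F$ restricts to a jet of class $\Omega$.

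An embedding $e:N\to W$ has a lift $j^ke:N\to G^k$. We call $e$ \emph{$\Omega$-regular} if $j^ke(N)\subset\Omega(\F)$. A \emph{formal $\Omega$-regular embedding} is a triple $(e,\gamma,s)$, where $e$ is any embedding, $s:N\to\Omega(\F)$ is a lift of $e$, and $\gamma_\tau:N\to G^1$ is a homotopy of lifts of $e$ from $j^1e$ to $\bar s$. The triple is \emph{holonomic} on an open set if $\gamma$ is constant and $s=j^ke$ there. Let
\[
j_\Omega:\Emb_\Omega(N,W)\longrightarrow\Gamma_\Omega(N,W)
\]
be the inclusion of the $\Omega$-regular embeddings into the formal ones. We use the $C^\infty$-topology for $e$ and the compact-open topology for $\gamma$ and $s$.

For maps $N\to P$ the corresponding homotopy principle is due to Gromov when $N$ is open (see [G]), and to du Plessis [duP] for sufficiently large symbols $I$. Eliashberg [E1, E2] treated folds. Ando [An1] proved it on the existence level for every $\Omega^I$ containing the folds, when $n\geq p\geq2$, and extended this to contact-invariant classes in [An2, An3]. Our first theorem says that Ando's theorem remains true when homotopies of maps are replaced by isotopies in any positive codimension.

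\begin{theorem}
Let $m>n\geq p\geq2$ and $\Omega\supset\Omega^{n-p+1,0}$. Let $(e,\gamma,s)$ be a formal $\Omega$-regular embedding which is holonomic near a closed set $C\subset N$. Then it is homotopic in $\Gamma_\Omega(N,W)$, relative to a neighborhood of $C$, to an $\Omega$-regular embedding. The underlying isotopy can be taken arbitrarily small in the fine $C^0$-topology.
\end{theorem}

As soon as cusps are allowed, we also get uniqueness and all its higher analogues.

\begin{theorem}
Let $m>n\geq p\geq1$ and $\Omega\supset\Omega^{n-p+1,1,0}$. Then the conclusion of Theorem 0.1 holds for families over any manifold $B$, relative to any closed subset of $B\times N$ near which the family is holonomic. In particular, if $N$ is closed, then $j_\Omega$ is a weak homotopy equivalence.
\end{theorem}

For Thom-Boardman classes neither hypothesis can be weakened.

\begin{theorem}
Fix $m>n\geq p\geq1$ and a symbol $I$ with $\Omega=\Omega^I\neq\emptyset$. Let $N$ range over all nonempty closed manifolds, and $(W,\F)$ over all foliated manifolds, of these dimensions.

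$(1)$ The map $j_\Omega$ is always a weak homotopy equivalence if and only if $\Omega\supset\Omega^{n-p+1,1,0}$.

$(2)$ It is always surjective on $\pi_0$ if and only if either $\Omega\supset\Omega^{n-p+1,1,0}$, or $p\geq2$ and $\Omega=\Omega^{n-p+1,0}$. In the latter case every fiber of $\pi_0(j_\Omega)$ is infinite.
\end{theorem}

The main theorem of [An1], and [An3, Theorem 1.1] for $n\geq p$, follow from Theorem 0.1 with $m$ large (Remark 8.1). In that case embeddedness costs nothing. In small codimension a homotopy of the projection need not lift to an isotopy, so the theorems for maps do not apply.

The closest earlier results on embeddings are the following. Gromov's theorem on directed embeddings [G, 2.4.5] covers ample conditions on the tangent plane, and Rourke and Sanderson [RS] studied projections with $n<p$. For $n\geq p$, Eliashberg [E2] simplified the singularities of projected hypersurfaces by surgery. Higher codimension was treated by Eliashberg and Mishachev [EM2] and by Spring [Sp], and [EM2] also contains the surjective half of a parametric statement for $p=1$. The wrinkled embedding theorem [EM4] applies to families whose tangent planes can be rotated to be transverse to $\F$, and produces wrinkles or double folds. A version in [EM5], for $n=p$, starts from fold tangencies and adds further pleats. These last two papers also allow non-integrable distributions, which we do not. In our theorems the formal solution may have arbitrary singularities, its homotopy class within the prescribed $\Omega$ is realized, and in the presence of cusps the whole weak homotopy type is determined.

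Section 1 fixes notation and states the four theorems which we quote. Section 2 concerns Boardman manifolds. In Section 3 we confine the failure of holonomy to small disjoint sets. In Section 4 we reduce Theorems 0.1 and 0.2 to Theorem 4.1 and pass from embeddings to graphs. Section 5 treats the higher singularities of a graph, and Section 6 treats the folds. Theorem 4.1 is proved in Section 7 and Theorem 0.3 in Section 8.

\section{Notations}

Put $q=n-p$. The \emph{corank} of a jet in $J^k(n,p)$ is $p$ minus its rank. The corank of an $n$-plane $L$ in $TW$ is the codimension of $L+T\F$. Since our conditions are open, we may take all data smooth. A \emph{deformation} is a homotopy with compact support. To \emph{cut off} a homotopy of sections is to replace its parameter $t$ by $t\rho$, where $\rho$ is a bump function.

Let $B$ be a manifold without boundary and $X\subset B\times N$ an open set. A \emph{formal family} on $X$ is a triple $(e,\gamma,s)$ as above, where $e:X\to B\times W$ is an embedding over $B$. Jets and tangent planes are always taken along the fibers of $X\to B$, whose tangent bundle is $T_BX$. The \emph{defect} $\Delta$ of a formal family, or of a section of a jet bundle, is the closed set of points near which it is not holonomic.

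Suppose that part of $B\times W$ is identified with an open set in a vector bundle $\nu\to X$, so that $e$ becomes a section $u$. Jets of submanifolds transverse to the fibers of $\nu$ are then points of $J^k\nu$. A section $s$ of $J^k\nu$ with $0$-jet $u$ determines a triple, in which $\gamma$ is the segment from $j^1u$ to $\bar s$. In this way a homotopy of $s$ within $\Omega(\F)$ gives a homotopy of formal families.

For $V$ open in $\R^b_x\times\R^a_y$, a \emph{$y$-section} is a pair $\sigma=(g,\xi):V\to\R^r\times J^k(a,r)$. It is holonomic where $\xi$ consists of the $y$-derivatives of $g$.

A \emph{principal subspace} of $J^1\nu$ consists of the jets at one point with a given value and a given derivative along a given hyperplane. An open set in $J^1\nu$ is \emph{ample} if each path component of its intersection with a principal subspace has that subspace as its convex hull. We use the following known results.

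\medskip
\textbf{(CI)} \emph{Convex integration} ([G, 2.4.3], [EM3, 18.4.1]). A section of an open ample set which is holonomic near a closed set $C$ is homotopic within that set, relative to a neighborhood of $C$, to a holonomic section. The $0$-jet may be kept arbitrarily close to the initial one throughout. (For fiberwise jets, apply the usual statement to the preimage in the full jet space, which is again ample.)

\textbf{(HA)} \emph{Holonomic approximation} ([EM3, 3.1.1]). Let $K$ be a polyhedron of positive codimension. A section of a jet bundle can be $C^0$-approximated by a holonomic section near the image of $K$ under a $C^0$-small diffeotopy. Nothing need be changed near a subpolyhedron near which the section is already holonomic.

\textbf{(GM)} \emph{Generalized Morse functions.} Let $r=1$. A $y$-section with compact defect, whose values are regular, Morse or birth-death jets, can be deformed through such sections to a holonomic one. This is the homotopy principle of [EM2], which extends [I] and [V]. It also follows from [K, Corollary C and Section 3.4]. There the sheaf of such functions is shown to be flexible and weakly equivalent to its formal sheaf, and the form above results by induction over the cells of a product cubulation.

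\textbf{(WR)} \emph{Fibered wrinkling} ([EM1]; see also [EM4, 4.4.2]). Let $g:V\to\R$, and let $\phi:V\to\R^a\setminus0$ equal $g_y$ outside a compact set. After an arbitrarily $C^0$-small change of $g$ on a compact set, $g_y\neq0$ outside finitely many disjoint open sets $O_i$. In source and target coordinates fibered over a change of $x$, each $O_i$ is a neighborhood of $\{|x|^2+y_0^2\leq1,\ v=0\}$ on which
\[
g=y_0^3+3(|x|^2-1)y_0+Q(v).
\]
Here $y=(y_0,v)$ and $Q$ is a nondegenerate quadratic form. Moreover $\phi$ can be deformed in $\R^a\setminus0$ to the regularized differential. The latter is obtained from $g_y$ by changing $g_{y_0}$, on a compact subset of each $O_i$, to a function positive on $\{v=0\}$.

\section{Boardman manifolds}

The Boardman manifolds $\Sigma^J$, $J=(j_1,\dots,j_K)$, form a finite partition of $J^K(a,r)$, and each $\Omega^J$ is open. We need two facts about those which consist of jets of rank zero, that is, those with $j_1=a$ ([B, Sections 6 and 7]; see [An1, Section 2] and [An3, Proposition 2.1 and Theorem 3.3]).

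(B1) If $j_K>0$, then $\Sigma^J$ has codimension at least $K$.

(B2) If $j_K=0$, then $\Sigma^J$ is open in the preimage of $\Sigma^{j_1,\dots,j_{K-1}}$. For a germ $P$ with $j^KP(0)=\mathbf z\in\Sigma^J$, the derivative of $j^KP$ at $0$ induces an injection $D_{\mathbf z}$ of $\R^a$ into the normal space of $\Sigma^J$. It depends only on $\mathbf z$.

Let $L$ be an $n$-plane of corank $r$. A \emph{standard chart} for $L$ is a system of coordinates
\[
(x,y,z,w)\in\R^{p-r}\times\R^{q+r}\times\R^r\times\R^{m-n-r}
\]
in which the leaves are $\{(x,z)=\mathrm{const}\}$ and $L=\{dz=dw=0\}$. On a graph $z=g(x,y)$, $w=h(x,y)$, the submersion defining $\F$ restricts to $(x,g(x,y))$. The germ of this map at $(x^0,y^0)$ is $\mathcal K$-equivalent to that of $(x,g(x^0,y))$, since the two have the same ideal. Hence membership in $\Omega(\F)$ means that the pure $y$-derivatives of $g$ lie in a certain open set $\Omega'\subset J^k(q+r,r)$. The other derivatives are unconstrained.

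Suppose that $e$ is such a graph over an open set $V$ and that $\gamma$ is constant. We count local coordinates of $B$ among the variables $x$. A linear homotopy supported in $\Delta$ replaces the unconstrained entries of $s$ by the true derivatives of $g$ and $h$. The formal family is then given by a $y$-section $\sigma=(g,\xi)$ with $\xi(V)\subset\Omega'$. Deformations of $\sigma$ give deformations of the family, and the two have the same defect. By the same linear homotopy, we may change $y$ and $z$ by diffeomorphisms fibered over a change of $x$.

\begin{lemma}
Let $\Omega\supset\Omega^{q+1,0}$. Write a tangent space of $W$ as $L_0\oplus\R v\oplus\nu$ with $\dim L_0=n-1$. Let $\Pi$ be the affine space of planes $L_0\oplus\R(v+u)$, $u\in\nu$. Then every path component of $\{\mathbf z\in\Omega(\F):\bar{\mathbf z}\in\Pi\}$ projects onto a set with convex hull $\Pi$.
\end{lemma}

\begin{proof}
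In a foliated chart, the group of linear maps preserving the direction of the leaves preserves $\Omega(\F)$ and is transitive on the planes of each corank. Hence a path of planes of constant corank lifts to $\Omega(\F)$, starting from any given lift of its initial point.

Let $r$ be the codimension of $L_0+T\F$, and let $\Pi'\subset\Pi$ be given by $v+u\in L_0+T\F$. The corank is $r$ on $\Pi'$ and $r-1$ on $\Pi\setminus\Pi'$. If $\Pi'$ is empty or $r=0$, the corank is constant and we are done. Otherwise $\nu+L_0+T\F$ is the whole tangent space, so $\Pi'$ is an affine subspace of codimension $r$. Each component is open, and so contains a jet over $\Pi\setminus\Pi'$. If $r\geq2$, the set $\Pi\setminus\Pi'$ is connected, and the component covers it by path lifting. If $r=1$, all jets over the two halves of $\Pi\setminus\Pi'$ are regular, and they are joined through a neighborhood of a fold jet over $\Pi'$. Again the component covers $\Pi\setminus\Pi'$.
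\end{proof}

\section{Corrugations}

The results of this section are an elementary substitute for the refined holonomic approximation of \'Alvarez-Gavela [AG]; compare also [MT]. The device of putting different corrugations on disjoint levels appears in the main lemma of [EM4].

Let $\nu\to X$ be a vector bundle. Using metrics and connections, write $J^k\nu=\bigoplus_{i\leq k}\mathrm{Hom}(S^iT_BX,\nu)$, with the maximum norm. Call a set \emph{$\delta$-scattered} if it is a finite disjoint union of compact pieces of diameter less than $\delta$. If $Z$ is $\delta$-scattered and $\delta'$ is small enough, then $Z\cup Z'$ is $\delta$-scattered for every $\delta'$-scattered $Z'$. Indeed, each piece of $Z'$ meets at most one piece of $Z$, and can be added to that piece.

\begin{lemma}
Let $0\leq l<k$, and let $\sigma$ be a compactly supported section of $J^k\nu$ with zero $l$-jet part. For $\eps,\delta>0$ there are a section $u$ of $\nu$ supported in $\supp\sigma$ and a $\delta$-scattered set $Z$ such that $|j^lu|<\eps$ on $X$ and $|j^ku-\sigma|<\eps$ on $X\setminus Z$.
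\end{lemma}

\begin{proof}
First let $l=k-1$ and $\sigma=v\,(dt)^k$, where $t$ is a function and $v$ is a section of $\nu$ with compact support. Take a finite partition of unity $\{\rho_i\}$ on $\supp v$ with supports of diameter less than $\delta$. Choose disjoint closed arcs $E_i\subset\R/\mathbf Z$, and functions $\psi_i$ on $\R/\mathbf Z$ whose $k$-th derivatives equal $1$ outside $E_i$. Put
\[
u=\lambda^{-k}\sum_i\rho_i\,\psi_i(\lambda t)\,v .
\]
As $\lambda\to\infty$ we have $j^ku=\sum_i\rho_i\psi_i^{(k)}(\lambda t)\,\sigma+O(1/\lambda)$. So the estimates hold for large $\lambda$, with $Z$ the union of the disjoint compact sets $\supp\rho_i\cap\{\lambda t\in E_i\}$.

The $k$-th powers of linear forms span the forms of degree $k$. Hence for $l=k-1$ every $\sigma$ is a finite sum of such terms, with $\supp v\subset\supp\sigma$. Treat them one after another, choosing each new $\delta'$ as above, and add the results.

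For $l<k-1$ use induction on $k$. Let $u_1$ be a solution for the $(k-1)$-jet part of $\sigma$. Apply the case just proved to the top component of $\sigma-j^ku_1$, with a small $\delta'$, and add the result to $u_1$.
\end{proof}

A section is \emph{$l$-holonomic} if its $l$-jet part is holonomic.

\begin{proposition}
Let $\sigma$ be an $l$-holonomic section of $J^k\nu$, let $U$ be a neighborhood of a compact set $A$, and let $\eps,\delta>0$. There are an $l$-holonomic section $\sigma'$ and finitely many disjoint open sets $V_i\subset U$ of diameter less than $\delta$ such that

$(1)$ $|\sigma'-\sigma|<\eps$, and $\sigma'-\sigma$ has compact support in $U\cap\Delta(\sigma)$;

$(2)$ each $\Delta(\sigma')\cap V_i$ is compact, and $\Delta(\sigma')\cap A\subset\bigcup V_i$.
\end{proposition}

\begin{proof}
After subtracting a holonomic section, the $l$-jet part of $\sigma$ is zero and $\Delta(\sigma)=\supp\sigma$. Let $\rho$ have compact support in $U$ and equal $1$ on an open set $U_1\supset A$. Apply Lemma 3.1 to $\rho\sigma$. Take disjoint open neighborhoods of the pieces of $Z$, of diameter less than $\delta$, and let the $V_i$ be those which meet $A$. For small $\delta$ their closures lie in $U_1$. The compact set $(A\cup\bigcup\overline{V_i})\setminus\bigcup V_i$ misses $Z$. Let $\rho'$ be a bump function supported in $U_1\setminus Z$ and equal to $1$ near that set. Then
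\[
\sigma'=(1-\rho')\bigl(\sigma+(j^lu,0)\bigr)+\rho'j^ku
\]
has the required properties.
\end{proof}

\section{Reduction to graphs}

Consider a formal $\Omega$-regular family on $X$ which is holonomic near a closed set $C$, and a compact set $A\subset X$. Fix an arbitrary positive continuous function $\eps$ on $X$. A deformation is \emph{admissible} if its support misses $C$ and it moves each point $e(x)$ by less than $\eps(x)$. If $\eps$ is small enough, an admissible deformation on an open subset of $X$ extends, as a constant homotopy elsewhere, to one on $X$.

\begin{theorem}
Assume that either

$(\mathrm{i})$ $\Omega\supset\Omega^{q+1,1,0}$, or

$(\mathrm{ii})$ $\Omega\supset\Omega^{q+1,0}$, $p\geq2$ and $B$ is a point.

\noindent Then there is an admissible deformation to a family which is holonomic near $A$.
\end{theorem}

\begin{proof}[Proof of Theorems 0.1 and 0.2]
Cover $X=B\times N$ by compact sets $A_i$ with locally finite open neighborhoods $U_i$. Apply Theorem 4.1 in turn to each pair $(U_i,A_i)$, relative to $U_i\cap(C\cup A_1\cup\dots\cup A_{i-1})$. Only finitely many steps act near any point, so the steps compose to a homotopy through injective immersions. If the displacements are small enough, these are proper maps into a fixed open set in which $e(X)$ is closed. Hence they are embeddings.

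For the last assertion of Theorem 0.2, take a map of $(D^i,\partial D^i)$ into $(\Gamma_\Omega,\Emb_\Omega)$. Make it radially constant near $\partial D^i$ and smooth it. Then apply the first assertion over $\Int D^i$, relative to a collar of the boundary.
\end{proof}

We need a form of (CI) with an auxiliary unknown.

\begin{lemma}
Let $\nu$ and $E$ be vector bundles over $X$, and let $\mathcal S\subset J^1\nu\oplus E$ be open. Suppose that for each principal subspace $\Pi\subset J^1_x\nu$, every path component of $\mathcal S\cap(\Pi\times E_x)$ projects onto a set with convex hull $\Pi$. Let $(F,\alpha)$ be a section of $\mathcal S$ with $F$ holonomic near $C$. Then it is homotopic in $\mathcal S$, relative to a neighborhood of $C$, to a section $(j^1u,\alpha')$. The $0$-jet of $F$ moves arbitrarily little.
\end{lemma}

\begin{proof}
Put $E'=E\oplus E\oplus\R$, and define $\Theta:E'\to E$ by $\Theta(a,b,t)=a-tb$. The fibers of $\Theta$ are connected, and each has convex hull $E'_x$. Indeed, $(a,b,t)$ is the midpoint of the two points $(a\pm a',b\pm b',t\pm1)$ of $\Theta^{-1}(c)$, where $b'=a-tb-c$ and $a'=b+tb'$.

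For a section $\omega$ of $T_BX\otimes E'$, let $\operatorname{div}\omega$ be the trace of its fiberwise covariant derivative. This operator maps each principal subspace affinely onto $E'_x$. Therefore the condition
\[
\bigl(j^1u,\ \alpha+\Theta(\operatorname{div}\omega)\bigr)\in\mathcal S
\]
on the $1$-jet of $(u,\omega)$ is open and ample. Apply (CI) to the section $(F,j^10)$.
\end{proof}

The next proof follows Gromov's method for directed embeddings, in which the relation is rotated in small steps ([G, 2.4.5], [EM3, 19.4]).

\begin{proposition}
If $\Omega\supset\Omega^{q+1,0}$, there is an admissible deformation after which $\gamma$ is constant near $A$.
\end{proposition}

\begin{proof}
Give $W$ a metric. Lift $\gamma$ to a path of automorphisms $\Phi_\tau$ of $e^*TW$ with $\Phi_0=1$ and $\gamma_\tau=\Phi_\tau(j^1e)$, equal to the identity near $C$. Extend $\Phi_\tau$ over a compact neighborhood $M$ of $e(A)$ in $B\times W$. All changes will take place inside $M$. Divide $[0,1]$ into intervals $[t_0,t_1]$ so short that $\|\Phi_t^{-1}\Phi_{t_1}-1\|<1$ on $M$ for $t\in[t_0,t_1]$. It suffices to show that if $\gamma_\tau=\Phi_{t_1\tau}(j^1e)$ near $A$, then after an admissible deformation $\gamma_\tau=\Phi_{t_0\tau}(j^1e)$ near $A$.

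Over a neighborhood of $A$, identify the normal bundle $\nu$ of the current embedding with a tubular neighborhood in $M$. The planes $L_t=\Phi_t^{-1}\Phi_{t_1}(j^1e)$ are transverse to its fibers, so they lie in $J^1\nu$. As $t$ runs from $t_1$ to $t_0$, the paths
\[
\tau\longmapsto\Phi_{t\tau}\bigl((1-\tau)j^1e+\tau L_t\bigr)
\]
form a homotopy of $\gamma$ with fixed ends. Perform this homotopy, cut off outside a neighborhood of $A$. Now put
\[
\mathcal S=\{(L,\mathbf z):L\in J^1\nu,\ \mathbf z\in\Omega(\F),\ \bar{\mathbf z}=\Phi_{t_0}L\}.
\]
A section $(F,s)$ of $\mathcal S$ with $0$-jet $u$ defines a formal family $(u,\gamma,s)$, where
\[
\gamma_\tau=\Phi_{t_0\tau}\bigl((1-\tau)j^1u+\tau F\bigr).
\]
Near $A$ our family is the one defined by $(L_{t_0},s)$, and $L_{t_0}$ is holonomic near $C$.

The exponential map makes $G^k\to G^1$ a vector bundle. Its pullback to $J^1\nu$ by $\Phi_{t_0}$ is isomorphic to the pullback of a vector bundle $E$ over the base of $\nu$. Thus $\mathcal S$ is an open subset of $J^1\nu\oplus E$. By Lemma 2.1 it satisfies the hypothesis of Lemma 4.2. Cutting off the homotopy given by that lemma, we obtain $F=j^1u$ near $A$, as required.
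\end{proof}

Assign to each $\mathbf z\in\Omega(\F)$ a standard chart for $\bar{\mathbf z}$, and a neighborhood $O_{\mathbf z}$ of $\mathbf z$ consisting of jets of graphs in that chart.

\begin{proposition}
Let $\Omega\supset\Omega^{q+1,0}$. After an admissible deformation there are finitely many disjoint open sets $V_i\subset X\setminus C$, lying in a given neighborhood of $A$ and with $e(V_i)$ arbitrarily small, such that

$(1)$ each $\Delta\cap V_i$ is compact, and $\Delta\cap A\subset\bigcup V_i$;

$(2)$ $\gamma$ is constant on $V_i$, and for some $\mathbf z$ we have $s(V_i)\subset O_{\mathbf z}$ and $e(V_i)$ is a graph in the chart assigned to $\mathbf z$.
\end{proposition}

\begin{proof}
By Proposition 4.3 we may take $\gamma$ constant near the compact closure of a neighborhood $U$ of $A$. In a tubular neighborhood, $s$ is then a $1$-holonomic section of $J^k\nu$. Every point of $\overline U$ has a compact neighborhood near which (2) holds, and finitely many of their interiors cover $\overline U$. Apply Proposition 3.2 with $l=1$ and with $\delta$ below a Lebesgue number of this cover. Join the old section to the new one linearly. For small $\eps$ this is an admissible deformation in $\Omega(\F)$. It keeps $\gamma$ constant and changes $e$ by a fiberwise $C^1$-small amount, so it preserves (2) on the chosen neighborhoods. Finally replace $V_i$ by $V_i\setminus C$.
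\end{proof}

\section{Lemmas}

As in [An1], we treat the Boardman manifolds in decreasing order, and along each of them we match the derivative of the section with its formal derivative. Ando does this by obstruction theory, using the small dimension of the singular set. In families that bound is lost, and we move the singular set by convex integration instead.

\begin{lemma}
Let $U\subset\R^b_x\times\R^a_y$ be open. Let $E\to U$ be a vector bundle of rank greater than $a$, with a connection, and let $\Lambda:U\times\R^a\to E$ be a monomorphism. Let $\phi$ be a section of $E$ such that $\nabla_y\phi=\Lambda$ at all zeros of $\phi$ outside some compact set. Then $\phi$ can be changed on a compact set so that $\nabla_y\phi=\Lambda$ at all its zeros.
\end{lemma}

\begin{proof}
Let $\rho$ be a bump function equal to $1$ on the given compact set, and let $D$ be a compact neighborhood of its support. Then $\Lambda_0=\rho\Lambda+(1-\rho)\nabla_y\phi$ equals $\Lambda$ on $S=\phi^{-1}(0)$. Let $U_1\supset S$ be the open set on which the segment from $\Lambda_0$ to $\Lambda$ consists of monomorphisms.

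Injectivity of $\nabla_y\phi$ is an ample condition: within a principal subspace it fails either everywhere or on an affine subspace of codimension $\operatorname{rank}E-a+1\geq2$. By (CI) there is a section $\phi_1$ over $U_1$, close to $\phi$, with a path of monomorphisms from $\nabla_y\phi_1$ to $\Lambda_0$. Outside $D$ we have $\phi_1=\phi$ and the path is constant. Continue the path linearly to $\Lambda$, and call the result $\Lambda'_t$. It is constant on $S\setminus D$.

Let $\rho_1$ be a bump function supported in $U_1$ and equal to $1$ on an open set $O\supset S\cap D$. Put $\phi_2=\phi+\rho_1(\phi_1-\phi)$. We may choose $O$ before $\phi_1$, and then take $\phi_1$ so close to $\phi$ that $\phi_2$ has no zero on the compact set $D\setminus O$. Thus $\phi_2=\phi_1$ near the zeros of $\phi_2$.

Define automorphisms $G_t$ of $E|U_1$ by $G_0=1$ and $\dot G_t=\dot\Lambda'_t(\Lambda'_t)^+G_t$, where $+$ denotes the orthogonal left inverse. Then $G_t\Lambda'_0=\Lambda'_t$, and $G_t=1$ on $S\setminus D$. The section $G_{\rho_1}\phi_2$ is as required.
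\end{proof}

Let $a\geq r\geq1$. Let $\Sigma^*\subset J^k(a,r)$ be the set of jets of rank zero if $r\geq2$, and the set of degenerate critical jets if $r=1$. In both cases its codimension is greater than $a$.

\begin{lemma}
Let $\Omega'\subset J^k(a,r)$ be open, and let $\sigma=(g,\xi)$ be a $y$-section on $V$ with compact defect and $\xi(V)\subset\Omega'$. Then $\sigma$ can be deformed within $\Omega'$ so that $\xi(\Delta)\cap\Sigma^*=\emptyset$. The change of $g$ is arbitrarily $C^0$-small.
\end{lemma}

\begin{proof}
Take $K>\max(k,\dim V)$. Prolong $\xi$ to order $K$ by the true derivatives of $g$, and pull $\Omega'$ and $\Sigma^*$ back to $J^K(a,r)$. Then $\Sigma^*$ is the union of all $\Sigma^J$ from a certain symbol upward. By downward induction it suffices to assume that $\xi(\Delta)\subset\Omega^J$, with $\Sigma^J\subset\Sigma^*$, and to achieve $\xi(\Delta)\subset\Omega^J\setminus\Sigma^J$.

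If $j_K>0$, add to $\sigma$ the $y$-jet of $\rho P$, where $\rho$ is a bump function equal to $1$ near $\Delta$ and $P$ is a small polynomial in $y$ of degree at most $K$. This does not change $\Delta$. By (B1) and Sard's theorem, almost every small $P$ works.

Let $j_K=0$. The manifold $\Sigma=\Sigma^J\cap\Omega'$ is closed in $\Omega^J\cap\Omega'$. Identify a tubular neighborhood $\mathcal N$ of it in this open set with its normal bundle. On $U=\xi^{-1}(\mathcal N)$ write $\xi=(\beta,\phi)$, where $\beta:U\to\Sigma$ and $\phi$ is a section of $\beta^*\mathcal N$. Put $S=\xi^{-1}(\Sigma)$. Then $S\cap\Delta$ is compact, and $\nabla_y\phi=D_\beta$ on $S\setminus\Delta$. By (B2), Lemma 5.1 and a linear deformation of $\phi$, we may assume that $\nabla_y\phi=D_\beta$ on all of $S$. The defect is still compact and is still mapped into $\Omega^J$.

Define $\Xi:\mathcal N\to\R^a$ by $\Xi(\mathbf z,\zeta)=D_{\mathbf z}^+\zeta$. Then
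\begin{equation}
\partial_y(\Xi\circ\xi)=1\ \text{ on }S,\qquad
\partial_y(\Xi\circ j^KP)=1\ \text{ wherever }j^KP\in\Sigma,
\end{equation}
for any germ $P$. Near $S$, the zeros of $\Xi\circ\xi$ therefore form a submanifold $Y$ on which $x$ is a local coordinate system. Nearby points are uniquely of the form $c+v$, with $c\in Y$ and $v$ a small vector in the $y$-direction.

For $c'\in V$, let $P_{c'}$ be the restriction of $g$ to the $y$-plane through $c'$, plus the polynomial of degree at most $K$ which makes its jet at $c'$ equal to $\sigma(c')$. Put
\[
\sigma_t(c+v)=j^KP_{c+(1-t)v}(c+v),\qquad 0\leq t\leq1,
\]
and write $\sigma_t=(g_t,\xi_t)$. Then $\sigma_0=\sigma$. The section $\sigma_1$ is holonomic, since $c$ is locally constant on each $y$-plane. The homotopy is constant on $Y$, and also near $S\setminus\Delta$, where $P_{c'}=g$.

The function $\Xi(\xi_t(c+v))$ vanishes for $v=0$. At $c\in S$ its $v$-derivative is
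\[
(1-t)\,\partial_y(\Xi\circ\xi)+t\,\partial_y(\Xi\circ j^KP_c)=1
\]
by (5.1). So on a small neighborhood of $S$ every $\xi_t$ takes values in $\mathcal N$ and meets $\Sigma$ exactly over $S$. Cut off the homotopy inside this neighborhood, by a bump function equal to $1$ near $S\cap\Delta$. The result is holonomic near $S$, which completes the inductive step. The change of $g$ is small if the neighborhood is small.
\end{proof}

\begin{lemma}
In \textup{(GM)} the function $g$ can be kept arbitrarily $C^0$-close to the initial one.
\end{lemma}

\begin{proof}
Apply Proposition 3.2 with $l=0$ and $A=\Delta$. On each $V_i$ the function then takes values in an arbitrarily short open interval. Apply (GM) on $V_i$, with this interval identified with the target $\R$.
\end{proof}

\section{Folds}

In this section $p\geq2$ and there are no parameters. Let $V$ be a manifold with a local diffeomorphism to $\R^{p-1}_x\times\R^a_y$, and foliate $V\times\R_z$ by $\{(x,z)=\mathrm{const}\}$. We describe a formal $\Omega^{a,0}$-regular hypersurface by \emph{fold data} $(\Psi,\eta_\tau,H)$. Here $\Psi$ is a defining function, and $\eta_\tau$ is a path of nowhere zero covector fields along $\{\Psi=0\}$ with $\eta_0=d\Psi$. Further, $H$ is a field of quadratic forms in $y$, nondegenerate wherever the $y$-component of $\eta_1$ vanishes.

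The associated triple has $\gamma_\tau=\ker\eta_\tau$. Its jet $s$ is the zero set of the Taylor polynomial of $\Psi$, with $d\Psi$ replaced by $\eta_1$ and $\Psi_{yy}$ by $H$. We may multiply $\Psi$ by a positive function, transforming $\eta_\tau$ and $H$ by the Leibniz rule; this preserves holonomy.

A \emph{Morse section} is a $y$-section of second order $\sigma=(g,\phi,H)$, with $r=1$, such that $H$ is nondegenerate wherever $\phi=0$. It gives the fold data
\[
\Psi=g-z,\qquad\eta_\tau=d\Psi+\tau(\phi-g_y)\,dy,\qquad H.
\]
Call $\sigma$ \emph{solvable} if, within every neighborhood $M$ of the graph of $g$, these data can be deformed to holonomic fold data. The hypersurfaces in the deformation need not be graphs.

Steps 2 and 3 of the next proof are a form of the cusp surgery of Levine [L] and Eliashberg [E2]. The pleats of Step 4 are those of [EM5].

\begin{lemma}
If $a=1$, every Morse section $(g,\phi,\kappa)$ with compact defect is solvable.
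\end{lemma}

\begin{proof}
\emph{Step 1: a solution with cusps.} Complete the section to a full $2$-jet by the true derivatives of $g$. Choose a fine triangulation, and a finite subcomplex containing $\Delta$ in its interior. Apply (HA) to its $(p-1)$-skeleton, relative to its frontier, and interpolate linearly. The defect then lies in disjoint open balls. So we may assume that $V$ is an open subset of $\R^p$ diffeomorphic to $\R^p$.

By Lemma 5.3 and transversality, a $C^0$-small change of $g$ on a compact set makes $(g_y,g_{yy},g_{yyy})$ nowhere zero and $(g_y,g_{yy})$ transverse to $0$. Then $S=\{g_y=0\}$ is a hypersurface, and the cusp set $Z=\{g_y=g_{yy}=0\}$ is a compact submanifold of codimension two. We keep the notation $(\phi,\kappa)$ for the formal derivatives before this change.

\emph{Step 2: a hypersurface bounded by the cusps.} On $V\setminus Z$ put $\theta=\arg(g_{yy}+ig_y)\in\R/2\pi\mathbf Z$. Near $Z$, the set
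\[
T_0=\{g_{yy}=0,\ g_yg_{yyy}>0\}
\]
equals $\{\theta=\frac\pi2\operatorname{sign}g_{yyy}\}$, and on it $\theta_y=-g_{yyy}/g_y<0$. Since $V$ is simply connected, $\arg(\kappa+i\phi)$ has a real lift. Hence there is a function $\omega:V\to\R$ which is congruent to $\theta$ outside a compact set and equals $-\frac\pi2\operatorname{sign}g_{yyy}$ near $Z$. The set
\[
T=Z\cup\{\theta-\omega=\pi\}
\]
is compact and agrees with $Z\cup T_0$ near $Z$.

We adjust $\omega$ three times, on compact sets disjoint from $Z$. First, make $\pi$ a regular value of $\theta-\omega$ on $S\setminus Z$. Second, add $\lambda\rho g_yg_{yy}$ to $\omega$, where $\rho=1$ near the compact set $T\cap S\setminus Z$. This changes nothing on $S$, and for large $\lambda$ it gives $(\theta-\omega)_y<0$ on $T\cap S\setminus Z$. Third, perturb $\omega$ away from $S$ to make $\pi$ a regular value on $V\setminus Z$.

Now $T$ is a compact hypersurface with boundary $Z$, and its interior is transverse to $S$. Extend it slightly beyond $Z$ within $\{g_{yy}=0\}$ to a hypersurface $\widehat T$ without boundary. Coorient $\widehat T$ so that $\theta-\omega$ decreases across $T\setminus Z$. Then $\partial_y$ is positively transverse to $\widehat T$ along $\widehat T\cap S$.

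\emph{Step 3: removal of the cusps.} The map $f=(x,g)$ immerses $\widehat T$ in $\R^p$, since $\ker df$ is spanned by $\partial_y$ on $S$ and is zero elsewhere. Choose a vector field $\mathbf n$ transverse to this immersion, equal to $\pm\partial_z$ near $Z$. The formulas
\[
(x,z)=f(c)+\zeta\,\mathbf n(c),\qquad y=y(c)+u,\qquad c\in\widehat T,
\]
define coordinates near the image of $\widehat T$ in the graph. In them the leaves are the $u$-lines, and the graph is a family of curves through the origin of the $(\zeta,u)$-plane. The coorientation orients these curves, and their tangent vectors $(\dot\zeta(c),\dot u(c))$ at the origin satisfy $\dot u>0$ whenever $\dot\zeta=0$. So, after slightly shrinking $\widehat T$, the function $t=u+\lambda\dot\zeta(c)\zeta$ increases along every curve near the origin, for large $\lambda$. The hypersurface is therefore given by $\zeta=G(c,t)$ for $|t|\leq t_1$, and the leaves are the $t$-lines.

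The function $h=G_t$ has $S$ as its regular zero set. Away from $Z$ this set is transverse to the $t$-lines and to $\{t=0\}$. Near $Z$ it has the form $\{c_1=-\mu t^2\}$, where $\mu$ is a positive function and $c_1$ is a collar coordinate on $\widehat T$ with $T=\{c_1\geq0\}$.

Fix a small $\eps>0$ and modify $S$ as follows. Remove the part $|t|<\eps$ of this parabola. Add the two sheets $t=\pm\eps$ over $T$, prolonged until they meet the remaining branches of the parabola, and round the corners as graphs over $c$. Away from $Z$ the new sheets cross $S$ transversally. Near a crossing the union has the form $(t\mp\eps)(t-t_0(c))=0$. Replace the right side by a very small nonnegative bump function of $c$ which is positive along the crossing.

We get a hypersurface $S'$ transverse to all $t$-lines. It differs from $S$ in a compact subset of $\{|t|<2\eps\}$, and modulo $2$ the difference bounds a region there. Hence $S'$ is the regular zero set of a function $h'$ which equals $h$ outside a compact subset of $\{|t|<3\eps\}$. We may take $h'$ bounded independently of $\eps$. Put
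\[
G'(c,t)=G(c,t)+\rho(t)\int_{-t_1}^t(h'-h)(c,t')\,dt',
\]
where $\rho$ is a fixed bump function on $(-t_1,t_1)$, equal to $1$ near $0$. On a fixed interval about $0$ we have $G'_t=h'$, whose zeros are simple. Outside this interval $(G_t,G_{tt})\neq0$, and this vector changes by $O(\eps)$. So for small $\eps$ the graph of $G'$ has only fold tangencies. We have thus moved the original graph, by a compactly supported isotopy in $M$, to a hypersurface with only folds.

\emph{Step 4: correction of the homotopy class.} Put
\[
R=\{(\eta,\kappa)\in(\R^{p+1}\setminus0)\times\R:(\eta(\partial_y),\kappa)\neq0\}.
\]
Carry the original fold data along the isotopy, keeping $\alpha=(\eta_1,\kappa):V\to R$ fixed and prolonging the path $\eta_\tau$. Let $\beta:V\to R$ be given by the holonomic data of the new hypersurface. The maps $\alpha$ and $\beta$ agree outside a compact set, and $\eta_\tau$ joins their projections to $\R^{p+1}\setminus0\simeq S^p$. Their difference is thus a class
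\[
d\in\ker\bigl(\pi_p(R)\to\pi_p(S^p)\bigr).
\]
Suppose that $d=0$. Then we can deform the data so that $\alpha=\beta$. The path $\eta_\tau$ becomes a loop, with a class in $\pi_{p+1}(S^p)$. The space $R$ is connected and its projection has the section $\kappa=1$, so this class lifts to $\pi_{p+1}(R)$. Moving $\alpha$ around the inverse of such a lift makes the loop contractible, and the data can then be deformed to the holonomic data. It remains to achieve $d=0$.

The space $R$ consists of two contractible chambers $\{\pm\eta(\partial_y)>0\}$ and two walls $\{\eta(\partial_y)=0,\ \pm\kappa>0\}\simeq S^{p-1}$. As $p\geq2$, the walls are connected. So the universal cover is a row of chambers indexed by $\mathbf Z$, in which the $i$-th wall separates chambers $i$ and $i+1$. It is homotopy equivalent to a wedge of $p$-spheres, one for each wall. Thus $\pi_p(R)$ is free abelian on classes $w_i$, which we normalize to have degree $1$ in $S^p$. The coefficient of $w_i$ is the degree with which the preimage of the $i$-th wall maps to $S^{p-1}$. The kernel above is generated by the differences $w_i-w_{i+1}$.

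Lift $\beta$ to the universal cover, and take a point of $V$ in chamber $i$. Near it the hypersurface is $\{y=y^*(x,z)\}$. We may assume $y^*=0$, since subtracting $y^*$ from $y$ preserves the chambers and acts trivially on the walls. Let $E$ be a nonempty compact smooth domain in a small ball of the $(x,z)$-space. Replace each segment of a normal collar of $\partial E$ by the same small Z-shaped arc, in the plane spanned by the segment and $\partial_y$, with exactly two nondegenerate vertical tangencies. This \emph{pleat} is produced by an isotopy in $M$.

The pleat adds two copies of $\partial E$ to the fold set, and $\kappa$ has opposite signs on them. Reflecting the arc in $y$ interchanges these signs. So for one choice of arc we cross walls $i$ and $i+1$ on entering $E$, and for the other choice walls $i-1$ and $i-2$. On each copy of $\partial E$ the covector $\eta$ is a multiple of the conormal, whose degree is $\chi(E)$ by Hopf's theorem. The total degree in $S^p$ is unchanged by an isotopy. Hence the first choice changes $d$ by
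\begin{equation}
\pm\chi(E)\,(w_i-w_{i+1}),
\end{equation}
with a sign independent of $E$, and the second by $\pm\chi(E)(w_{i-2}-w_{i-1})$.

Since $p\geq2$, the number $\chi(E)$ can be any integer. Pleats with $\chi(E)=0$ leave $d$ unchanged, and by repeating them we create points in any chamber we wish. By (6.1), finitely many further pleats give $d=0$.
\end{proof}

Now let $a=q+1$, $y=(y_0,v)$, $\phi=(\phi_0,\phi_v)$ and $Y=\{v=0\}$. Call a Morse section \emph{split} if

(S1) $\phi_v=g_v$, and this vanishes exactly on $Y$;

(S2) along $Y$ the form $g_{vv}$ is nondegenerate and $H=\kappa\oplus g_{vv}$.

\noindent Its \emph{core} is the Morse section $(g|Y,\phi_0,\kappa)$ on $Y$, for which $a=1$.

\begin{lemma}
Every split Morse section with compact defect is solvable.
\end{lemma}

\begin{proof}
Let $Y_1\subset Y$ be a relatively compact open neighborhood of the defect of the core. Choose a bump function $\rho(v)$, equal to $1$ near $0$, with $\overline{Y_1}\times\supp\rho\subset V$. Put $\psi=g|Y-z$. Solve the core by Lemma 6.1 inside $M'=\{|\psi|<\eps\}\subset Y_1\times\R$, and let $\varphi_t$ be a corresponding ambient isotopy with compact support in $M'$.

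Let $\mu:Y\times\R\to(0,1]$ equal $1$ outside a compact subset of $M'$, and equal a small constant near the support of $\varphi_t$. Move $\psi$ linearly to $\mu\psi$, and then through the functions $\mu\cdot(\psi\circ\varphi_t^{-1})$. If the constant is small enough, both paths have speed at most $\eps$. We obtain a smooth path of defining functions $\psi_t$, $0\leq t\leq1$, for the moving core, with $|\partial_t\psi_t|\leq4\eps$. Put
\[
\Psi_t=g-z+\psi_{t\rho(v)}-\psi .
\]
On $\overline{Y_1}\times\supp d\rho$ the norm of $g_v$ has a positive lower bound independent of $\eps$. So for small $\eps$ we have $\partial_v\Psi_t\neq0$ whenever $v\neq0$. Near $v=0$ we have $\Psi_t=\psi_t+g-g|Y$. Hence the sets $\{\Psi_t=0\}$ are smooth hypersurfaces transverse to $\{v=0\}$. They lie in $M$, and they can be parametrized by a compactly supported isotopy extending that of the core.

We put fold data on them as follows. The $v$-component of every $\eta_\tau$ is $\partial_v\Psi_t$. Along $v=0$ the other components are those of the moving core, and $H=\kappa\oplus g_{vv}$. For $v\neq0$ the $v$-component is nonzero, so the other components and $H$ are subject to no condition except $\eta_0=d\Psi_t$. They can therefore be extended so as to equal the given data for $t=0$ and outside a compact set, and the holonomic data for $t=1$. These prescriptions are compatible along $v=0$, by (S2) and because the final core is holonomic.
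\end{proof}

In the next proof we first work near the formal singular set and then wrinkle the rest, as is done in [EM5].

\begin{proposition}
Let $V\subset\R^{p-1}\times\R^{q+1}$ be open, and write $y=(y_0,y')$. Let $\sigma=(g,\phi,H)$ be a Morse section with compact defect such that $H$ and its $y'y'$-block $H'$ are invertible everywhere. Then $\sigma$ is solvable.
\end{proposition}

\begin{proof}
By Lemma 6.1 we may assume $q>0$. Write $\phi=(\phi_0,\phi')$ and $S=\{\phi=0\}$. The symbols $S$ and $\Delta$ always refer to the current section. All changes of $g$ below are so small that the graph stays in $M$.

\emph{Step 1: we make $\sigma$ split near $S$.} Apply Lemma 5.1 in the $q$ variables $y'$ to $\phi:V\to\R^{q+1}$, with $\Lambda$ the last $q$ columns of $H$. Since $H$ is invertible, the linear deformation of $\phi$ runs through Morse sections. We obtain $\partial_{y'}\phi'=H'$ along $S$. Near $S$, the set $Y=\{\phi'=0\}$ is then a manifold with local coordinates $(x,y_0)$. Write nearby points as $c+v$, with $c\in Y$ and $v$ in the $y'$-direction. We make three changes in turn, each cut off outside a small neighborhood of the compact set $S\cap\Delta$.

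First replace $g(c+v)$ by
\[
g(c+v)-g_{y'}(c)v+\tfrac12\bigl(H'(c)-g_{y'y'}(c)\bigr)(v,v).
\]
Then $g_v=0$ and $g_{vv}=H'$ along $Y$. Second, move $\phi'$ linearly to $g_v$. Both vanish on $Y$ and have the same invertible $v$-derivative along $S$, so the zero set of $\phi'$ does not change. Third, pass to the coordinates $(c,v)$. Along $Y$, shrink the mixed block of $H$ to zero while keeping $H_{vv}$ and $\det H$ fixed, and extend this increment independently of $v$.

All three changes are trivial near $S\setminus\Delta$, and none alters $S$. After shrinking $Y$ around $S$, the section is split on a neighborhood $O$ of $Y$.

\emph{Step 2: we isolate the split part of the defect.} Let $A$ be a compact neighborhood of $S\cap\Delta$ in $Y$, and $U$ a relatively compact neighborhood of $A$ in $Y$. Apply Proposition 3.2, with $l=0$, to the core. Multiply the resulting change by a bump function of $v$ equal to $1$ near $0$, and add it to $(g,\phi_0,H_{y_0y_0})$. The section is still Morse, and it is split on a smaller neighborhood of $Y$. The set $\Delta\cap Y$ does not grow. Before the change, $\phi_0$ had no zero on the compact set $(\overline U\cap\Delta)\setminus\Int A$. So for a small change we still have $S\cap\Delta\subset A$.

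By Proposition 3.2 (2), the defect of the core is now the disjoint union of a compact set $Z$ and a closed set which misses $S$. Delete the latter from $Y$ and shrink $O$ accordingly. Let $D\subset O$ be a compact neighborhood of $Z\cup(S\cap\Delta)$. At points of $Y\setminus Z$ the section $\sigma$ equals the $y$-jet of $g$, by (S1) and (S2). On $O\setminus Y$ the two have the same nonzero component $\phi_v$. Hence a linear deformation through split Morse sections makes $\sigma$ holonomic near the frontier of $D$, without changing $S$ or enlarging $\Delta$. The defect now consists of a compact subset of $\Int D$ and a compact subset of $V\setminus(D\cup S)$.

\emph{Step 3.} On $V\setminus(D\cup S)$ we have $\phi\neq0$, so $H$ is unconstrained. Apply (WR) there, and move $H$ to $g_{yy}$. The remaining defect in this set lies in the sets $O_i$. In the coordinates of (WR), the section on each $O_i$ is split and has compact defect. Apply Lemma 6.2 to $\Int D$ and to each $O_i$, in disjoint neighborhoods of their graphs which miss the rest of the graph.
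\end{proof}

\section{Proof of Theorem 4.1}

Put $\Omega_0=\Omega^{q+1,0}$. For $1\leq r\leq p$, let $\Omega_r$ be the set of jets in $\Omega$ of corank at most $r$. These sets are open and $\mathcal K$-invariant, they contain the folds, and $\Omega_p=\Omega$. We prove the theorem for families with $s(X)\subset\Omega_r(\F)$ by induction on $r$. The deformation may use all of $\Omega(\F)$.

Apply Proposition 4.4 to the class $\Omega_r$. For a fold jet $\mathbf z$ we choose the coordinates $y$ to diagonalize its Hessian, and we choose $O_{\mathbf z}$ so small that $H$ and $H'$ are invertible on it. Take small disjoint open sets $M_i\subset B\times W$, within the charts, with $M_i\cap e(X)=e(V_i)$. Deformations over the sets $V_i$ which stay in $M_i$ then combine to an admissible deformation on $X$. By Section 2, we may assume that the family on $V_i$ is given by a $y$-section with compact defect.

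Let $r=0$. In a chart of corank zero every derivative is unconstrained, so the linear homotopy of Section 2 has already removed the defect. In a chart of corank one the $y$-section consists of regular and Morse jets. Birth-death jets correspond to cusps, so in case (i) Lemma 5.3 removes the defect. In case (ii), move the derivatives of order at least three linearly to their true values, and replace $w$ by $w-h(x,y)$. The formal embedding is then that of a Morse section in the foliated submanifold $\{w=0\}$, and Proposition 6.3 removes the defect. In both cases the family becomes holonomic near $A$.

Let $r\geq1$. Apply Lemma 5.2 on each $V_i$ whose chart has corank $r$. Afterwards $s(\Delta\cap V_i)\subset\Omega_{r-1}(\F)$. On the other $V_i$ this holds already, because the corank of a graph is at most that of the chart. So the compact set $\Delta\cap A$ lies in the open set $U=s^{-1}(\Omega_{r-1}(\F))$. Let $A'\subset U$ be a compact neighborhood of $\Delta\cap A$ in $A$. Apply the inductive hypothesis on $U$ to $A'$, relative to
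\[
U\cap\bigl(C\cup\overline{A\setminus A'}\bigr).
\]
The resulting family is holonomic near $A$. \qed

\section{Proof of Theorem 0.3}

\begin{remark}
Suppose that $\F$ is given by a submersion $\pi:W\to P$, and let $\Omega(N,P)\subset J^k(N,P)$ be the subbundle associated with $\Omega$. For a formal embedding $(e,\gamma,s)$, choose isomorphisms $TN\to\gamma_\tau$ starting from $de$, and a parametrization of the jet $s$ whose linear part is the last of them. Composing with $\pi$ gives a section of $\Omega(N,P)$. At each point the choices form a contractible space, and where the triple is holonomic we may choose them to give $j^k(\pi\circ e)$. So a relative homotopy of formal embeddings gives a relative homotopy of sections.

Conversely, let $s$ be a section of $\Omega(N,P)$ which is holonomic near $C$. We may take it smooth, with base map $f_0$. Choose an embedding $\iota:N\to\R^l$. Then $e=(f_0,\iota)$, the jet $(s,j^k\iota)$ and the linear homotopy of differentials form a formal embedding in $P\times\R^l$. Under the hypotheses of Theorem 0.1 we obtain a map $f$, close to $f_0$, such that $j^kf$ is homotopic to $s$ in $\Omega(N,P)$ relative to a neighborhood of $C$. If transversality to the Boardman manifolds is required, and holds near $C$, a small perturbation away from $C$ provides it. This recovers Ando's theorem.
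\end{remark}

\begin{proof}[Proof of Theorem 0.3]
The positive statements are Theorems 0.1 and 0.2. A nonempty $\Omega^I$ which does not contain $\Omega^{q+1,1,0}$ is either the set of regular jets or $\Omega^{q+1,0}$.

Let $N$ be the $n$-torus with coordinates $\theta_i$, let $W=N\times\R^{m-n}_z$, and let $\F$ be given by $\pi=(\theta_1,\dots,\theta_{p-1},z_1)$. Along the zero section, take the jets of the flat submanifolds $\{dz_1=d\theta_n,\ dz_i=0\text{ for }i>1\}$, with the linear homotopy of planes. This is a formal embedding all of whose jets are regular. Every genuine embedding is singular at a maximum of $z_1$. So surjectivity on $\pi_0$ fails for the class of regular jets.

For $p=1$ the same example serves for $\Omega^{n,0}$. Consider a section $(g,\phi,H)$ of $\Omega^{n,0}(N,\R)$. The zeros of the $1$-form $\phi$ at which $H$ is positive definite form an open and closed subset of its zero set. Hence the total index of $\phi$ around them is a homotopy invariant of the section. It is zero in our example. For a Morse function it is the number of local minima, which is positive. By Remark 8.1, surjectivity fails again.

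Finally let $p\geq2$ and $\Omega=\Omega^{q+1,0}$. By Theorem 0.1 every path component of $\Gamma_\Omega(N,W)$ contains an $\Omega$-regular embedding. Near a point where this embedding is transverse to $\F$, it is $\{z=y_0+|v|^2,\ w=0\}$ in suitable foliated coordinates. This is the graph of a holonomic split section. Give its core a small pleat along $\partial E$, where $E=S^1\times D^{p-1}$. Since $\chi(E)=0$, Step 4 of Lemma 6.1 joins the old core to the new one through fold data. The proof of Lemma 6.2 extends this to a path in $\Gamma_\Omega(N,W)$, ending at an $\Omega$-regular embedding whose fold set has gained two copies of $\partial E$.

This operation can be repeated. The fold set is cut out transversally and $N$ is closed, so the number of its components is constant along paths in $\Emb_\Omega(N,W)$. Hence every fiber of $\pi_0(j_\Omega)$ is infinite.
\end{proof}

\end{document}
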